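\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UA}{\mathrm{UA}}
\newcommand{\PA}{\mathrm{PA}}

\begin{document}
\title{Finding Adam by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many vertices of a large unlabeled uniform attachment tree must one list in order to catch the first vertex with probability $1-\epsilon$? Bubeck, Devroye and Lugosi showed that the answer is subpolynomial in $1/\epsilon$ and at least $\exp(c\sqrt{\log(1/\epsilon)})$, and Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu later matched the lower bound. We give a short elementary proof of both bounds, in the sharp form. The upper bound comes from a single induction, which controls all moments of the rank of the root. The lower bound comes from moving one vertex to the front of the order of arrival. We also recover the polynomial bounds for preferential attachment, and we show that for uniform attachment the best constant in the exponent is $2$.
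\end{abstract}

\section{Introduction}
A uniform attachment tree grows from one vertex, the {\em root}, by joining each new vertex to a uniformly chosen older one. Suppose that we see the tree after a long time, with no record of the order of arrival. Can we still say where it started? This is the simplest form of the problem of tracing an infection or a rumor back to its source.

Following Bubeck, Devroye and Lugosi \cite{BDL}, a {\em root-finding algorithm} is a rule that selects $K(\epsilon)$ vertices of the unlabeled tree and misses the root with probability at most $\epsilon$, where $K(\epsilon)$ may not grow with the tree. The main theorem of \cite{BDL} says that $K(\epsilon)\geq \exp(c\sqrt{\log(1/\epsilon)})$ is necessary for small $\epsilon$, and that $K(\epsilon)\leq\exp(c'\log(1/\epsilon)/\log\log(1/\epsilon))$ is achievable in polynomial time. Our purpose is to give a simple proof of this theorem. Since $\sqrt{x}\leq x/\log x$ for $x>1$, it is contained in the following statement, whose stronger upper bound is due, up to constants, to Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT}.

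\begin{theorem}\label{th:ua}
Let $0<\epsilon\leq 1/e$. In the uniform attachment model, every root-finding algorithm has $K(\epsilon)\geq\exp\big(\frac16\sqrt{\log(1/\epsilon)}\big)$, and some polynomial time root-finding algorithm has $K(\epsilon)\leq\exp\big(18\sqrt{\log(1/\epsilon)}\big)$.
\end{theorem}

The proof takes about two pages, works at every finite size, and relies on no outside result. It also loses little: with some additional work, the same tools show that both constants can be replaced by $2+o(1)$ as $\epsilon\to0$ (Theorem \ref{th:constant}). To our knowledge this last fact is new.

The second theorem of \cite{BDL} concerns preferential attachment, where an older vertex is chosen with probability proportional to its degree. It places the best $K(\epsilon)$ between $c/\epsilon$ and $c'\log^2(1/\epsilon)/\epsilon^4$. We include a short proof of this result as well.

\begin{theorem}\label{th:pa}
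Let $0<\epsilon\leq 1/e$. In the preferential attachment model, every root-finding algorithm has $K(\epsilon)\geq 1/(4\epsilon)$, and some polynomial time root-finding algorithm has $K(\epsilon)\leq 100\,\epsilon^{-7/2}$.
\end{theorem}

\subsection{Related work}
We analyze the same algorithm as \cite{BDL} and \cite{AFKLT}. It ranks vertices by the {\em rumor centrality} of Shah and Zaman \cite{SZ}, and Crane and Xu \cite{CX} showed that this ranking is optimal. The analysis in \cite{BDL} is a union bound over Ulam--Harris addresses. It uses limits of nested P\'olya urns, a concentration inequality for Gamma variables, a tail bound for an infinite product, and the Hardy--Ramanujan bound on integer partitions. The analysis in \cite{AFKLT}, the only one we know that reaches the optimal order, has three stages. It controls the vertices with large subtrees, then the centrality of the root relative to the best vertex, and finally the number of competitors inside small subtrees, by comparison with geometrically decaying flows and again through integer partitions. Lemma \ref{lem:moments} below takes the place of all these steps. Other rules have been studied, such as leaf stripping \cite{ABBBL}, Jordan centrality \cite{BDL,CDL} and its iterated version \cite{BBJ}, but they give sets of size polynomial in $1/\epsilon$. For preferential attachment, Contat, Curien, Lacroix, Lasalle and Rivoirard \cite{CCLLR} achieve $K(\epsilon)=\epsilon^{-1+o(1)}$, which is much better than the upper bound in Theorem \ref{th:pa}.

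Several ingredients below are borrowed. Bounding moments of the size of a cluster through the subtrees spanned by tuples of its vertices is the idea of the tree-graph inequalities of Aizenman and Newman \cite{AN}. Cutting a recursive tree at its first edge, and bounding its height by an exponential moment, are standard devices (see \cite{Drm} for background). For the lower bound we take from \cite{BDL} the reduction to a tree on $K+1$ vertices, and from \cite{CX} the description of the posterior distribution by random relabeling. The rest of the lower bound in \cite{BDL} uses the likelihood formula with its automorphism counts, an explicit family of bad trees, and the law of large numbers for the height. We need none of these.

\subsection{Content of the paper}
Section \ref{sec:upper} proves the upper bound of Theorem \ref{th:ua}. If $N$ is the number of vertices that look at least as central as the root, we show that $\E\binom Nq\leq e^{O(q^2)}$ for all $q$, and apply Markov's inequality. Section \ref{sec:lower} proves the lower bound, by showing that neighboring vertices have comparable chances of being the root.

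The later sections are not needed for Theorem \ref{th:ua}. Section \ref{sec:pa} treats preferential attachment, Section \ref{sec:constant} finds the constant in the exponent, and Section \ref{sec:open} lists some questions.

\subsection{Notation}
We write $\UA(n)$ and $\PA(n)$ for the uniform and preferential attachment trees on $[n]=\{1,\dots,n\}$, with vertices numbered in order of arrival. For $n\geq2$ both contain the edge $\{1,2\}$. A {\em recursive tree} is a tree on $[n]$ in which each vertex other than $1$ has a smaller neighbor. There are $(n-1)!$ of them, and $\UA(n)$ is uniformly distributed among them.

Recursive trees are rooted at $1$. We let $s_w$ be the number of vertices in the subtree of $w$, counting $w$, and $P(v)$ the set of vertices other than $1$ on the path from $1$ to $v$. For a set $U$ of vertices, $P(U)=\bigcup_{v\in U}P(v)$. Empty products equal $1$, and $\log$ is the natural logarithm.

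An algorithm sees the tree after its vertices have been renamed by an independent uniform permutation, and returns a set $H$ of at most $K$ vertices. As in \cite{BDL}, the requirement is
\[
\limsup_{n\to\infty}\P(1\notin H)\leq\epsilon .
\]
Our lower bounds also apply to randomized algorithms, by conditioning on their random choices.

\section{A root-finding algorithm for $\UA(n)$}\label{sec:upper}
For a vertex $u$ of a tree on $n$ vertices, root the tree at $u$ and let $\phi(u)$ be the product of the subtree sizes of all other vertices. Let $H_\phi$ consist of the $K$ vertices with the smallest values of $\phi$ (all vertices if $n\leq K$), with ties broken arbitrarily. These values are integers below $n^n$, and $H_\phi$ is computable in polynomial time.

Moving the root from the parent of $w$ to $w$ changes just one factor of the product, from $s_w$ to $n-s_w$. Hence
\begin{equation}\label{eq:R}
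R(v):=\frac{\phi(1)}{\phi(v)}=\prod_{w\in P(v)}r(s_w),\qquad\text{where } r(s)=\frac{s}{n-s}.
\end{equation}

\begin{theorem}\label{th:upper}
Let $n,q\geq1$ be integers and $K+1\geq e^{9q}$. In $\UA(n)$ we have $\P(1\notin H_\phi)\leq e^{-q^2}$.
\end{theorem}

For $\epsilon\leq1/e$, take $q=\lceil\sqrt{\log(1/\epsilon)}\,\rceil\leq2\sqrt{\log(1/\epsilon)}$ and $K=\lfloor e^{9q}\rfloor$. This gives the upper bound of Theorem \ref{th:ua}.

The proof rests on one lemma. In it a vertex is charged once, however many of the paths pass through it, and so the weight factorizes when an edge is cut.

\begin{lemma}\label{lem:moments}
Let $g:[n-1]\to[0,\infty)$ and $A=\sum_{s<n}g(s)/s$. Give a set $U$ of vertices the weight $W(U)=\prod_{w\in P(U)}g(s_w)$. Then in $\UA(n)$, for every integer $q\geq1$,
\[
\E\sum_{|U|=q}W(U)\leq e^{2Aq}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=e^{-2A}$. Keeping $g$ fixed, define for recursive trees $T$ on at most $n$ vertices, and for $m\leq n$,
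\[
F(T)=\sum_{U\neq\emptyset}\lambda^{|U|}W(U),\qquad a_m=\E F(\UA(m)),\qquad b_m=\lambda\prod_{s<m}\Big(1+\frac{2g(s)}{s}\Big).
\]
Note that $b_m\leq\lambda e^{2A}=1$. We show by induction that $a_m\leq b_m$. The lemma follows, because $\lambda^q\,\E\sum_{|U|=q}W(U)\leq a_n\leq1$.

We have $a_1=b_1=\lambda$. For $m\geq2$, delete the edge $\{1,2\}$ from $T=\UA(m)$. This leaves a tree $T'$ rooted at $1$ and a tree $T''$ rooted at $2$, each of which we renumber in increasing order. Any given pair of recursive trees of sizes $m-s$ and $s$ arises from exactly $\binom{m-2}{s-1}$ recursive trees on $[m]$, and $\binom{m-2}{s-1}(m-s-1)!\,(s-1)!=(m-2)!$ does not depend on $s$. So $|T''|$ is uniform on $[m-1]$, and given $|T''|=s$ the two trees are independent copies of $\UA(m-s)$ and $\UA(s)$.

A set $U$ that avoids $T''$ has the same weight in $T$ as in $T'$. A set that meets $T''$ has weight $g(|T''|)$ times the weights of its two parts in $T'$ and $T''$, and the part in $T'$ may be empty. Therefore
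\[
F(T)=F(T')+g(|T''|)\,F(T'')\big(1+F(T')\big).
\]
Take expectations and use $a_s\leq b_s\leq1$ for $s<m$:
\[
(m-1)a_m=\sum_{s<m}\big(a_{m-s}+g(s)a_s(1+a_{m-s})\big)\leq\sum_{s<m}\big(1+2g(s)\big)b_s=(m-1)b_m .
\]
The last sum telescopes, since $(1+2g(s))b_s=s\,b_{s+1}-(s-1)b_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $B=\{v:R(v)\geq1\}$ and $N=|B|$. If $1\notin H_\phi$, then $B$ contains $1$ and all of $H_\phi$, so $N\geq K+1$. We apply the lemma with
\[
g(s)=\max\{r(s)^\alpha,\,r(s)^\beta\},\qquad \alpha=\frac1{2q},\quad\beta=\frac12 .
\]
Let $U\subseteq B$ have $q$ elements. Each $w\in P(U)$ lies in $k_w$ of the sets $P(v)$, $v\in U$, where $1\leq k_w\leq q$. Thus $\alpha\leq\alpha k_w\leq\beta$, and \eqref{eq:R} gives
\begin{equation}\label{eq:dominate}
W(U)\geq\prod_{w\in P(U)}r(s_w)^{\alpha k_w}=\prod_{v\in U}R(v)^\alpha .
\end{equation}
The right side is at least $1$, so the lemma yields $\E\binom Nq\leq e^{2Aq}$.

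It remains to bound $A$, which we do for any $0<\alpha\leq\beta<1$. If $s\leq n/2$, then $r(s)\leq 2s/n\leq1$, so $g(s)/s\leq(2/n)^\alpha s^{\alpha-1}$. If $s>n/2$, then $g(s)/s=s^{\beta-1}(n-s)^{-\beta}\leq(2/n)^{1-\beta}(n-s)^{-\beta}$. Comparing sums with integrals,
\begin{equation}\label{eq:A}
A\leq\Big(\frac2n\Big)^{\alpha}\int_0^{n/2}x^{\alpha-1}\,dx+\Big(\frac2n\Big)^{1-\beta}\int_0^{n/2}x^{-\beta}\,dx=\frac1\alpha+\frac1{1-\beta}.
\end{equation}
In our case $A\leq2q+2$. By Markov's inequality and $\binom{K+1}q\geq(\frac{K+1}q)^q$,
\[
\P(N\geq K+1)\leq\frac{\E\binom Nq}{\binom{K+1}q}\leq\Big(\frac{q\,e^{4q+4}}{e^{9q}}\Big)^q\leq e^{-q^2},
\]
where the last step uses $q\leq e^{4(q-1)}$.
\end{proof}

\section{An impossibility result for $\UA(n)$}\label{sec:lower}
\begin{theorem}\label{th:lower}
Let $n>K\geq1$. In $\UA(n)$, every algorithm that returns at most $K$ vertices has $\P(1\notin H)\geq\exp(-9\log^2(K+1))$. If $K=1$, then $\P(1\notin H)\geq1/2$.
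\end{theorem}

An error of at most $\epsilon\leq1/e$ therefore forces $K\geq2$ and $K^2\geq K+1\geq\exp(\frac13\sqrt{\log(1/\epsilon)})$. This is the lower bound of Theorem \ref{th:ua}.

We prepare the proof in a form that covers both models. Fix $2\leq m\leq n$, and condition on the renamed tree and on the names given to each of the vertices $m+1,\dots,n$. These data determine $H$. They also determine the subtree $t$ formed by the first $m$ vertices, though not the order in which those arrived. For $v\in t$, let $p(v)$ be the conditional probability that $v$ is the root. Then
\begin{equation}\label{eq:error}
\P(1\notin H)=\E\sum_{v\in t\setminus H}p(v).
\end{equation}

\begin{lemma}\label{lem:front}
In both models, every $v\in t$ satisfies $p(v)\geq\frac1{m-1}\sum_{u\sim v}p(u)$, where the sum is over the neighbors of $v$ in $t$.
\end{lemma}

\begin{proof}
Call an ordering of the vertices of $t$ a {\em history} if all its initial segments are connected. The pairs (recursive tree, renaming) that agree with the data correspond one-to-one to the histories. They are equally likely: a recursive tree with degrees $d(1),\dots,d(n)$ has probability $1/(n-1)!$ under $\UA(n)$ and $\prod_v(d(v)-1)!/(2^{n-2}(n-2)!)$ under $\PA(n)$, and the data determine both numbers. So $p(v)$ is proportional to the number of histories that start at $v$.

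Take a history that starts at a neighbor of $v$, and move $v$ to the front. The result is a history that starts at $v$. We can recover the original from it and from the old position of $v$, for which there are $m-1$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Take $m=K+1$, so that $H$ misses some vertex of $t$. If $K=1$, the lemma gives $p=1/2$ at both vertices of $t$, which proves the second claim.

In general, some vertex has $p\geq1/m$, and by the lemma $p$ drops by a factor of at most $m$ along an edge. Hence $p\geq m^{-1-D}$ throughout $t$, where $D$ is the diameter of $t$. By \eqref{eq:error} and Jensen's inequality, $\P(1\notin H)\geq m^{-1-\E D}$.

Let $S_k=\sum_{v\leq k}2^{|P(v)|}$. Vertex $k+1$ is one level deeper than a uniformly chosen vertex of $[k]$, so $\E S_{k+1}=(1+2/k)\E S_k$ and $\E S_m=m(m+1)/2\leq m^2$. As $D\leq2\log_2S_m$, Jensen's inequality gives $\E D\leq4\log_2m$. Finally, $m^{-1-4\log_2m}\geq m^{-5\log_2m}\geq\exp(-9\log^2m)$.
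\end{proof}

\section{Root-finding algorithms for $\PA(n)$}\label{sec:pa}
Let $\psi(u)$ be the size of the largest component left when $u$ is deleted, and let $H_\psi$ consist of the $K$ vertices with the smallest values of $\psi$. This set is computable in polynomial time. The two results of this section give Theorem \ref{th:pa}. The first follows the plan of \cite{BDL}, with a third moment in place of estimates for triangular urns.

\begin{theorem}
If $\epsilon\in(0,1)$ and $K\geq91\,\epsilon^{-7/2}$, then $\limsup_{n}\P(1\notin H_\psi)\leq\epsilon$ in $\PA(n)$.
\end{theorem}

\begin{proof}
If $1\notin H_\psi$, then some $v>K$ has $n-s_v\leq\psi(v)\leq\psi(1)\leq\max(s_2,n-s_2)$. So, with $\eta=\epsilon^2/16$,
\[
\P(1\notin H_\psi)\leq\P\big(\min(s_2,n-s_2)\leq\eta n\big)+\eta^{-3}\sum_{v>K}\E(s_v/n)^3 .
\]
Fix $v\geq2$. At time $k\geq v$ the subtree of $v$ has total degree $2s_v-1$ out of $2(k-1)$, so $x=s_v-\frac12$ increases by one with probability $x/(k-1)$. For $v=2$ this is a P\'olya urn, in which $s_2/n$ converges in law to $\mathrm{Beta}(\frac12,\frac12)$. The first term thus tends to $\frac4\pi\arcsin\sqrt\eta\leq2\sqrt\eta=\epsilon/2$.

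For every $v\geq2$, the ratio $x(x+1)(x+2)/((k-1)k(k+1))$ is a martingale, started at $k=v$ with $x=\frac12$. At $k=n$ it is at least $(s_v/n)^3$. Hence
\[
\sum_{v>K}\E(s_v/n)^3\leq\sum_{v>K}\frac{15/8}{(v-1)v(v+1)}=\frac{15}{16K(K+1)}\leq\frac1{K^2},
\]
and the second term is at most $4096\,\epsilon^{-6}K^{-2}\leq\epsilon/2$.
\end{proof}

\begin{theorem}
Let $K\geq1$ and $n>4K^2$. In $\PA(n)$, every algorithm that returns at most $K$ vertices has $\P(1\notin H)\geq1/(4K)$.
\end{theorem}

\begin{proof}
Take $m=4K^2+1$ in Section \ref{sec:lower}, and let $d_t$ denote degrees in $t$. The expected degree of the root at time $m$ is
\[
\E\,d_t(1)=\prod_{j=1}^{m-2}\Big(1+\frac1{2j}\Big)\geq\prod_{j=1}^{m-2}\sqrt{1+\frac1j}=2K .
\]
Each $u\in t$ has at least $d_t(u)-K$ neighbors in $t\setminus H$. By \eqref{eq:error} and Lemma \ref{lem:front},
\[
\P(1\notin H)\geq\frac1{m-1}\,\E\sum_{u\in t}p(u)\big(d_t(u)-K\big)=\frac{\E\,d_t(1)-K}{4K^2}\geq\frac1{4K}.\qedhere
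\]
\end{proof}

\section{The constant in the exponent for $\UA(n)$}\label{sec:constant}
Let $K^*(\epsilon)$ be the smallest $K$ for which the uniform attachment model admits a root-finding algorithm with error $\epsilon$.

\begin{theorem}\label{th:constant}
As $\epsilon\to0$, we have $\log K^*(\epsilon)=(2+o(1))\sqrt{\log(1/\epsilon)}$.
\end{theorem}

\begin{proof}
We prove the upper bound in Step 1 and the lower bound in Steps 2--4.

\medskip\noindent\textbf{Step 1.}
Fix $\delta\in(0,1)$. In the proof of Lemma \ref{lem:moments}, take $\lambda=\delta e^{-(1+\delta)A}$ and replace $2g(s)$ by $(1+\delta)g(s)$. The same induction gives $a_m\leq b_m\leq\delta$, so the bound of the lemma becomes $(e^{(1+\delta)A}/\delta)^q$. Now use $\beta=1/(1+\delta)$ and $\alpha=\beta/q$ in the proof of Theorem \ref{th:upper}. By \eqref{eq:A}, $A\leq(1+\delta)q+O_\delta(1)$. Markov's inequality then gives error at most $e^{-q^2}$ with $\log K=(1+(1+\delta)^2)q+\log q+O_\delta(1)$. Take $q=\lceil\sqrt{\log(1/\epsilon)}\,\rceil$, let $\epsilon\to0$, and then let $\delta\to0$.

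\medskip\noindent\textbf{Step 2.}
We record two identities. The first, known from \cite{SZ,CX}, is that for $m=n$ in Section \ref{sec:lower},
\begin{equation}\label{eq:posterior}
p(v)=R(v)/Z_1,\qquad\text{where } Z_\theta=\sum_vR(v)^\theta .
\end{equation}
Indeed, let $u$ be the parent of $w$. The histories that start at $u$ or $w$ are the shuffles of two histories, one for each side of the edge $\{u,w\}$, starting at $u$ and at $w$ respectively. A fraction $s_w/n$ of these shuffles start at $w$. So $p(w)/p(u)=r(s_w)$, and \eqref{eq:posterior} follows from \eqref{eq:R}.

For the second, let $z_m=\E\sum_vW(\{v\})$ in $\UA(m)$. Cutting the edge $\{1,2\}$ as in Lemma \ref{lem:moments} gives $(m-1)z_m=\sum_{s<m}(1+g(s))z_s$ with $z_1=1$, so $z_n=\prod_{s<n}(1+g(s)/s)$. Take $g=r^\theta$ with $0<\theta<1$. Then $\max_sg(s)/s\to0$ as $n\to\infty$, and
\begin{equation}\label{eq:Z}
\lim_{n\to\infty}\log\E Z_\theta=\int_0^1x^{\theta-1}(1-x)^{-\theta}\,dx=\frac{\pi}{\sin\pi\theta}.
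\end{equation}
This equals $1/\theta+o(1)$ as $\theta\to0$. Also $\E Z_{1/2}\leq e^4$ for all $n$, by \eqref{eq:A}.

\medskip\noindent\textbf{Step 3.}
Fix $\eta\in(0,1/2)$. Let $K$ be large in terms of $\eta$, and let $n$ be large in terms of both. Define $\theta$ by $e^{(2-\eta)/\theta}=4K$, and put
\[
x=e^{-(1-\eta)/\theta^2},\qquad y=e^{-(1+2\eta)/\theta^2},\qquad M=|\{v:R(v)\geq y\}| .
\]
Separating the vertices with $y\leq R(v)\leq x$, with $R(v)>x$, and with $R(v)<y$, we get
\[
Z_\theta\leq x^\theta M+x^{-\eta\theta}Z_{(1+\eta)\theta}+y^{\eta\theta}Z_{(1-\eta)\theta}.
\]
Both $\eta(1-\eta)+\frac1{1+\eta}$ and $-\eta(1+2\eta)+\frac1{1-\eta}$ are less than $1$. So by \eqref{eq:Z} the last two terms have expectation $o(e^{1/\theta})$, whereas $\E Z_\theta=(1+o(1))e^{1/\theta}$. Hence $\E M\geq\frac12x^{-\theta}e^{1/\theta}=2K$.

Next apply Lemma \ref{lem:moments}, \eqref{eq:dominate} and \eqref{eq:A} with $q=2$, $\alpha=\theta$ and $\beta=2\theta\leq\frac12$. They give $\E\binom M2\leq y^{-2\theta}e^{4/\theta+8}$, so $\E M^2\leq K^C$ for an absolute constant $C$. Since $\E[M\mathbf 1_{M>K}]\geq K$, the Cauchy--Schwarz inequality yields $\P(M>K)\geq K^{-C}$.

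\medskip\noindent\textbf{Step 4.}
By Markov's inequality, $\P(Z_{1/2}>2e^4K^C)\leq\frac12K^{-C}$. Also $Z_1\leq Z_{1/2}^2$. So by \eqref{eq:posterior}, with probability at least $\frac12K^{-C}$, more than $K$ vertices have $p(v)\geq y/(2e^4K^C)^2$. Any $H$ of size at most $K$ misses one of them, and \eqref{eq:error} gives $\P(1\notin H)\geq yK^{-O(1)}$. We may apply this to $K=K^*(\epsilon)$, which tends to infinity by Theorem \ref{th:ua}, to obtain
\[
\log(1/\epsilon)\leq\frac{1+2\eta}{(2-\eta)^2}\log^2(4K)+O(\log K).
\]
Let $\epsilon\to0$ and then $\eta\to0$.
\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item What is the order of magnitude of $\log K^*(\epsilon)-2\sqrt{\log(1/\epsilon)}$?
\item For preferential attachment, \cite{BDL} asks whether $K(\epsilon)=O(1/\epsilon)$ is possible, and \cite{CCLLR} comes within a factor $\epsilon^{-o(1)}$. Can an analogue of Lemma \ref{lem:moments} remove this factor?
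\item The bound of \cite{AFKLT} also holds for growing $d$-regular trees. What is the best constant in the exponent there, as a function of $d$?
\end{enumerate}

\end{document}
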